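\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\Aut{\operatorname{Aut}}
\def\dg{^\circ}

\title{Icosahedra of edge length 1:\\ an elementary proof for ten of the eleven symmetry types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brakhage, Niemeyer, Plesken, Robertz and Strzelczyk used computer algebra to classify the possibly self-intersecting icosahedra with unit edges and non-trivial symmetry. Eleven types of groups occur. We prove their result for ten of these types, and exclude all groups outside their list, using elementary geometry and calculus. This accounts for 30 of their 35 individually listed icosahedra and for their infinite family. The eleventh type, a group of order 2 in $A_5$, is not settled here.
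\end{abstract}

\section{Introduction}

The edge lengths of the regular icosahedron do not determine its shape once convexity is given up. By an \underline{icosahedron} we mean a placement $X$ of the twelve vertices of the icosahedral graph at distinct points of $\R^3$ such that all 30 edges have length 1. Faces may cross. The graph has automorphism group $A=\langle d\rangle\times A_5$, where $d$ exchanges opposite vertices. The elements of $A$ preserving all distances in $X$ form the group $\Aut X$. Two icosahedra are equivalent if they differ by an isometry and an element of $A$.

\begin{theorem}\label{main}
Let $1\ne U\le A$, and suppose that $U$ is not a subgroup of order $2$ of $A_5$. Then $U$ is the automorphism group of an icosahedron if and only if it belongs to one of the ten conjugacy classes below. The second column counts the icosahedra up to equivalence.
\[
\begin{array}{|l|c|}\hline
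U&\text{Number}\\ \hline
C_2\times A_5&2\\
C_2\times D_{10}&4\\
C_2\times D_6&2\\
D_{10}\quad(\not\le A_5)&3\\
D_6\quad(\not\le A_5)&2\\
{C_2}^2\quad(\ni d)&1\\
{C_2}^2\quad(\not\ni d,\ \not\le A_5)&5\\
{C_2}^2\quad(\le A_5)&1\\
C_2\quad(\not\ni d,\ \not\le A_5)&10\\
C_2\quad(=\langle d\rangle)&\infty\\ \hline
\end{array}
\]
\end{theorem}

The result is due to Brakhage, Niemeyer, Plesken, Robertz and Strzelczyk \cite[Theorem 1]{BNPRS}. Their theorem has one more line: there are five icosahedra with group $C_2\le A_5$. \textbf{We prove neither this number nor the existence of such an icosahedron, so we fall short of their full theorem.} No result of \cite{BNPRS} is used below.

The proof in \cite{BNPRS} is the only earlier one we know. It computes {\sc Gr\"obner} bases and primary decompositions in up to 16 variables, and for the groups above it meets number fields of degree up to 168. We take from it the division into cases according to the action on 3-space, including the two subcases for a mirror.

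Our main observation is that a mirror symmetric icosahedron is assembled from two small pieces, called wings, which move in explicit one-parameter families (Section~\ref{wings}). Counting icosahedra then means counting zeros of functions of one variable (Section~\ref{pairs}). The numerical input consists of two small tables and some bounds for explicit elementary functions. These were calculated without a computer and can be checked on a pocket calculator. No classification of the $d$-invariant icosahedra is needed.

The last line of the table belongs to rigidity theory. Symmetry about a line leaves one more unknown than there are equations, as for the octahedra of {\sc Bricard} \cite{Bri}. This gives flexibility in generic position; see \cite{Schu}, \cite[Proposition 1.1]{Gai}, and \cite{Schi} for the icosahedron. Unit edges are not generic. In Section~\ref{flex} we replace genericity by the {\sc Borsuk--Ulam} theorem, applied after a {\sc Lyapunov--Schmidt} reduction, a combination familiar from equivariant bifurcation theory.

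\section{Symmetries and their action on 3-space}\label{sym}

Name the vertices $P_{jk},Q_{ij},R_{ki}$ with $i,j,k\in\{+,-\}$. The edges are the sides of the eight triangles $P_{jk}Q_{ij}R_{ki}$ and the six pairs of vertices whose names differ only in the first index. Let $\sigma_1,\sigma_2,\sigma_3$ change the sign of $i,j,k$ respectively, and put
\[
E=\langle\sigma_1,\sigma_2,\sigma_3\rangle,\qquad V=E\cap A_5,\qquad \sigma=\sigma_1,\qquad a=\sigma_2\sigma_3\in V .
\]
Then $d=\sigma a$, and $E$ is a {\sc Sylow} 2-subgroup of $A$ and the centralizer of $\sigma$. An element of order 3 permutes the $\sigma_i$ cyclically. A subgroup of order 4 is conjugate to $V$, $\langle\sigma_1,\sigma_2\rangle$ or $\langle\sigma,d\rangle$, and the last two have normalizer $E$.

No icosahedron is planar, because five angles $\pm60\dg$ cannot close up around a vertex. With the centroid as origin, $\Aut X$ therefore acts through a unique faithful orthogonal representation $\delta$.

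\begin{lemma}\label{inv}
If $a\in\Aut X$, then $\delta(a)$ is not a reflection. If $\sigma\in\Aut X$, then $\delta(\sigma)$ is a reflection.
\end{lemma}

\begin{proof}
A reflection exchanging $R_{++}$ and $R_{-+}$ fixes their common neighbour $Q_{++}$, but $a$ does not.

As $\sigma$ fixes the four $P_{jk}$, we have $\delta(\sigma)\ne-1$. Suppose it is a half-turn. Its axis contains the $P_{jk}$, with coordinates $p_{jk}$ say, and the midpoints of the edges $Q_{+j}Q_{-j}$. Hence both numbers $p_{j+}-p_{j-}$ are $\pm\sqrt3$. They are equal, since $|p_{+k}-p_{-k}|=1$. But $R_{k+}$ has axial coordinate $(p_{+k}+p_{-k})/2$, so the edge $R_{++}R_{-+}$ has length at least $\sqrt3$.
\end{proof}

We call the convex regular icosahedron and the great icosahedron \underline{regular}. Both have group $A$.

\begin{lemma}\label{klein}
Apart from the two regular ones there is exactly one $V$-invariant icosahedron, and its group is $V$. In particular every $E$-invariant icosahedron is regular.
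\end{lemma}

\begin{proof}
By Lemma~\ref{inv}, $\delta(V)$ contains no reflection, so its involutions are the half-turns about three perpendicular axes. Take the axes of $\sigma_2\sigma_3,\sigma_3\sigma_1,\sigma_1\sigma_2$ as coordinate axes and double all lengths. For $P_{++}=(s_1,x_1,h_1)$, $R_{++}=(h_2,s_2,x_2)$, $Q_{++}=(x_3,h_3,s_3)$ the edge conditions read, with indices modulo 3,
\begin{equation}\label{V}
s_i^2+x_i^2=1,\qquad h_{i+1}s_i+x_is_{i+1}=0,\qquad h_i^2+h_{i+1}^2-2h_ix_{i+1}=2 .
\end{equation}

1.) If one $s_i$ vanishes, all do. Reversing axes we get $x_i=1$ and $(h_i-1)^2+h_{i+1}^2=3$, so $1-\sqrt3\le h_i\le\sqrt3$. Subtraction gives $h_i^2-h_{i+2}^2=2(h_i-h_{i+1})$. Thus either all $h_i$ are equal, or they are distinct and $\prod(h_i+h_{i+1})=-8$. The latter is impossible: a negative factor exceeds $-3/2$, and the other two then have product at most 3. So $h_1=h_2=h_3=(1\pm\sqrt5)/2$, which gives the regular icosahedra.

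2.) Otherwise we may assume all $s_i>0$. If $h_2=0$, then $x_1=0$, and the last equations in (\ref{V}) give $h_3^2=2$, $h_1=0$, $0=2$. So no $h_i$ or $x_i$ vanishes, and $h_1h_2h_3=-x_1x_2x_3$. Put
\[
H_i=h_i^2,\qquad u_i=2-H_i-H_{i+1}=-2h_ix_{i+1},\qquad \kappa=u_1u_2u_3/(8H_1H_2H_3).
\]
Then $\kappa=1$, and squaring the middle equations of (\ref{V}) gives
\begin{equation}\label{kappa}
x_i^2(1-x_{i+1}^2)=H_{i+1}(\kappa-x_i^2).
\end{equation}
Inserting $x_{i+1}^2=u_i^2/(4H_i)$ and the definition of $\kappa$ turns (\ref{kappa}) into the equivalent system
\begin{equation}\label{u}
u_i\,(6+2u_{i+1}/u_{i+2})=9-(1-u_{i+1}+u_{i+2})^2 .
\end{equation}
As $\kappa>0$, either all $u_i$ are positive or exactly one is.

3.) Let all $u_i>0$. Then $u_i<3/2$ by (\ref{u}), so $\varepsilon=\max|u_i-1|<1$. Suppose $\varepsilon>0$. With $v=u_{i+2}$ and $t=u_{i+1}-v$ we have $u_i=(8+2t-t^2)/(8+2t/v)$ and $|t|\le2\varepsilon$. For $t\ge0$ this gives
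\[
1-\varepsilon<(1-\varepsilon)\frac{8+2t-t^2}{8+2t-8\varepsilon}\le u_i\le1+\frac t4<1+\varepsilon .
\]
For $t<0$ we have $|t/v|<1$, so $|u_i-1|\le|2(v-1)-tv|/6<\varepsilon$. This contradicts the definition of $\varepsilon$. Hence all $u_i=1$, and $s_i=1/\sqrt2$, $x_i=-h_i=\pm1/\sqrt2$ with a common sign. Then $R_{++}$ is one of the $P_{jk}$, which is excluded.

4.) Let exactly one $u_i$ be positive, say $(u_1,u_2,u_3)=(u,-kv,-v)$ with $u,k,v>0$. Then (\ref{u}) becomes
\begin{equation}\label{fix}
u=\frac{9-(1-v+kv)^2}{6+2k},\quad k=\frac{2u}{6v+9-(u+kv-1)^2},\quad v=2-u+kv\,\frac{6-2v/u}{u+v+4}.
\end{equation}
From $H_2>0$ we get $v(1-k)<2-u$, and from $(h_2-x_3)^2+H_3<3$ we get $u+kv<4$. Together with (\ref{fix}) these give, one after the other,
\begin{gather*}
3kv<u<\tfrac32,\quad k<\tfrac38,\quad u>1.18,\quad v<1.32,\quad v>2-u>\tfrac12,\quad k<0.28,\\
u>1.3,\quad v<1,\quad k>0.17,\quad u<1.42,\quad v>0.58 .
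\end{gather*}
The right sides of (\ref{fix}) map the box $[1.3,1.42]\times[0.17,0.28]\times[0.58,1]$ into its part with $k<0.24$. On the box, the absolute values of their partial derivatives with respect to $u,k,v$ are bounded by the rows
\[
(0,\ 0.64,\ 0.16),\qquad(0.2,\ 0.03,\ 0.12),\qquad(1.03,\ 0.89,\ 0.25).
\]
So the map is a contraction for the norm $\max(|u|/5,|k|/3,|v|/11)$ and has exactly one fixed point.

5.) Conversely, define $H_i$, $x_i^2$ and $\kappa$ from this fixed point, so that (\ref{kappa}) holds. The last fraction in (\ref{fix}) is less than 1, whence $0<H_2<H_1<H_3$. The bounds on $u,k,v$ give $x_1^2,x_2^2<1$. By (\ref{kappa}), $\kappa>x_1^2,x_3^2$. Also $x_3^2<1$ and $\kappa>x_2^2$, since otherwise $\kappa\le x_2^2<1\le x_3^2$. Multiplying the equations (\ref{kappa}) gives $\prod(1-x_i^2)=\kappa\prod(1-x_i^2/\kappa)$. The right side increases with $\kappa>\max x_i^2$, so $\kappa=1$.

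The sign of $x_1$ now determines all other signs in (\ref{V}), consistently because $u_1u_2u_3>0$. The two choices are exchanged by $d$. The three $V$-orbits lie on different spheres about the origin, and each spans a tetrahedron. So the vertices are distinct, $\Aut X\le E$, and $\sigma\notin\Aut X$.
\end{proof}

\begin{lemma}\label{odd}
The non-regular icosahedra with an automorphism of order $5$ or $3$ are four with group $C_2\times D_{10}$, three with group $D_{10}\not\le A_5$, two with group $C_2\times D_6$, and two with group $D_6\not\le A_5$. Whenever $d$ is an automorphism of one of them, $\delta(d)$ is $-1$ or a reflection.
\end{lemma}

\begin{proof}
The automorphism acts as a rotation, say about a vertical axis. By {\sc Sylow}'s theorem it suffices to count up to the normalizer of the group it generates.

1.) (Order 5) There are two poles on the axis and two rings of five vertices. Both rings advance by the same angle $\psi\in\{72\dg,144\dg\}$ and have radius $1/(2\sin\frac\psi2)$. A vertex of one ring is equidistant from two consecutive vertices of the other. So the rings are twisted by $\frac\psi2$ or $\frac\psi2+180\dg$, and there are five vertical mirrors. The edges between the rings have horizontal length $1/(2\cos\frac\psi4)$ or $1/(2\sin\frac\psi4)$. One of these four numbers exceeds 1 and three are less than 1. This gives three belts.

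Each pole may lie on either side of its ring. The poles never meet, since the belts have height less than 1 and the pyramids have height more than $\frac12$. Each belt thus yields three classes. The two with symmetrically placed poles admit $d$, acting as $-1$ or as the horizontal reflection. The only proper overgroups of this $D_{10}$ are $C_2\times D_{10}$ and $A$, and two of the nine classes are regular.

2.) (Order 3) Scale the edges to length $\sqrt3$. The four orbits are two faces $(F_i)$, $(F_i')$ and two triples $(G_i)$, $(G_i')$. Here $G_i$ is adjacent to $F_i,F_{i+1}$; $G_i'$ to $F_i,G_{i-1},G_i$; and $F_i'$ to $G_i,G_i',G_{i+1}'$. Put $F_0$ at polar angle 0 and radius 1. Equidistance forces $G_0,G_0',F_0'$ in turn to have polar angles $60\dg,0,60\dg$, with signed radii $u\ne0$, $l\ne0$, $e=\pm1$. So there are three vertical mirrors.

The squared height differences for $FG$, $FG'$, $GG'$ are
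\[
p=2+u-u^2,\qquad q=2+2l-l^2,\qquad m=3-u^2+ul-l^2 .
\]
They are compatible if and only if $(p+q-m)^2=4pq$, that is,
\[
f(u,l):=u^2l^2-2u^2l-3u^2+2ul-4l^2+2u+4l+5=0 .
\]
Relabelling by $d$ replaces $(u,l)$ by $(el,eu)$, so $F'$ gives $f(el,eu)=0$. Real heights require $u,el\in[-1,2]$.

For $e=1$ the difference of the two equations is $(u-l)(u+l-2ul-2)$. If $u=l$, then $(u^2-u-1)(u^2-u-5)=0$, so $u=(1\pm\sqrt5)/2$. Otherwise their sum gives $5(ul)^2+5ul+1=0$, so $\{u,l\}\approx\{1.618,-0.171\}$ or $\{-0.618,1.171\}$.

For $e=-1$ and $v=-l$ the difference is $(u-v)(2uv+u+v+6)$, whose second factor is positive on $[-1,2]^2$. So $u=v$ and $(u^2-1)(u-2)(u+4)=3$. This has exactly two roots in $[-1,2]$, one in $(-1,0)$ and one in $(0,1)$.

In all six cases $p,q,m>0$, so the heights exist and are unique up to isometry. Since $u,l\ne\pm1$ and $m>0$, vertices could coincide only if $e=-1$ and $F,F'$ had equal height. That would give $2+u-u^2=2-2u-u^2$, so $u=0$. Finally $d$ is an automorphism exactly when $u=el$. It acts as $-1$ for $e=1$ and as a reflection for $e=-1$, so the first two solutions are the regular ones. The only proper overgroups of this $D_6$ are $C_2\times D_6$ and $A$.
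\end{proof}

\section{Wings}\label{wings}

Let $\sigma\in\Aut X$. By Lemma~\ref{inv} it acts as the reflection in a plane $\Pi$, which we take to be $z=0$. The $P_{jk}$ lie in $\Pi$. The points $Q_j:=Q_{+j}$ have height $\pm\frac12$ and distinct projections $q_j$ to $\Pi$.

\begin{definition}
A \underline{wing} over $Q_+,Q_-$ consists of a \underline{tip} $R$ and points $P_+,P_-\in\Pi$ with
\[
|RQ_j|=|RP_j|=|P_jQ_j|=|P_+P_-|=1 .
\]
It is \underline{symmetric} if the reflection exchanging $Q_+,Q_-$ preserves $\Pi$ and exchanges $P_+,P_-$. A \underline{pair} consists of two wings whose tips have distance $1$. \underline{Congruence} refers to the isometries preserving $\Pi$ and $\{Q_+,Q_-\}$. These form a group ${C_2}^2$.
\end{definition}

The icosahedron is determined by the pair of wings $(R_{k+},P_{+k},P_{-k})$, $k=\pm$. Call a pair \underline{proper} if its eight points and their mirror images make twelve distinct vertices. Then $\sigma$-invariant icosahedra, up to isometry and relabelling by $E$, correspond to unordered proper pairs up to congruence. We count pairs in this sense. We have $\sigma_2\in\Aut X$ if and only if both wings are symmetric. One of $\sigma_3,a$ lies in $\Aut X$ if and only if the wings are congruent.

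Define angles in $[0,90\dg]$ by
\[
\tan^2\alpha(t)=2+4t-4t^2,\qquad \cot^2\beta(t)=\tfrac12(1-t)(1+2t),\qquad \cot^2\mu(t)=3-4t^2 .
\]
A unit chord of a circle of radius $\sqrt{1-t^2}$ subtends the angle $2\mu(t)$. By the law of cosines, $\beta(t)$ is the angle between the first two sides of a triangle with squared sides
\begin{equation}\label{tri}
1-t^2,\qquad 1-(t-\tfrac12)^2,\qquad \tfrac34 .
\end{equation}
So if a tip has height $z$ and projection $r$, and $Q_j$ has height $\pm\frac12$, then
\begin{equation}\label{ang}
\angle P_+rP_-=2\mu(z),\qquad \angle q_jrP_j=\beta(\pm z).
\end{equation}
Put $2c=|Q_+Q_-|$. All tips lie on a circle of radius $\sqrt{1-c^2}$ about the line $Q_+Q_-$. Two wings form a pair if and only if the polar angles $\theta$ of their tips differ by $\pm2\mu(c)$. In particular $c\le\sqrt3/2$.

\begin{lemma}\label{proper}
Suppose that no tip of a pair lies in $\Pi$ or is the mirror image of a point $Q_j$. If the pair is not proper, then the wings share a point of $\Pi$. In that case both are symmetric, or they are congruent by a reflection or a half-turn.
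\end{lemma}

\begin{proof}
Write $R_k$ for the tips. They are not mirror images of each other, as $Q_+\notin\Pi$ is equidistant from them. This proves the first claim.

Let $P_{j+}=P_{j-}=P$. Then $P_{-j,+},R_+,R_-,P_{-j,-}$ follow each other in equal steps on the circle of points at distance 1 from $P$ and $Q_{-j}$. So the reflection exchanging the tips exchanges the wings. If $P_{-j,+}\ne P_{-j,-}$, it preserves $\Pi$. If both equal $P'$, then $PP'R_+R_-$ is a regular tetrahedron, and $Q_j,Q_{-j}$ are the outer apexes over its faces $PR_+R_-$ and $P'R_+R_-$. Then both wings are symmetric.

Let $P_{j+}=P_{-j,-}=P$. Then $Q_+,Q_-$ are the two apexes over $PR_+R_-$. The points $P_{-j,+}$ and $P_{j-}$ are the apexes over $PR_+Q_{-j}$ and $PR_-Q_j$ that are not tips. So the half-turn about the altitude of $PR_+R_-$ through $P$ exchanges the wings. The angle between this altitude and $PP_{j-}$ has cosine $1/(6\sqrt3)$. Hence $P,P_{j-},P_{-j,+}$ are not collinear, and the half-turn preserves $\Pi$.
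\end{proof}

\section{Classifying the pairs of wings}\label{pairs}

Tabulated angles are in degrees and rounded. Derivatives of angles are in radians.

\begin{lemma}\label{same}
Let $Q_+,Q_-$ lie on the same side of $\Pi$. Apart from the regular icosahedra there are exactly five proper pairs of two symmetric wings. There are exactly eight proper pairs with just one symmetric wing. In any other proper pair the wings are congruent, and at most two of these pairs admit $a$.
\end{lemma}

\begin{proof}
1.) (The wings) Let $Q_\pm=(\pm c,0,\frac12)$, and measure $\theta$ from the lowest point of the circle of tips. A symmetric wing has $P_\pm=(\pm e/2,p,0)$ with $e=\pm1$. Put $t=ec$; then $4p^2=2+4t-4t^2$. The tip and the midpoints of $Q_+Q_-$ and $P_+P_-$ form the triangle (\ref{tri}). So the symmetric wings are given by
\[
\theta=\pm\alpha(t)\pm\beta(t),\qquad t=\pm c\ge-c_0,\qquad c_0=(\sqrt3-1)/2,
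\]
where the first sign is that of $p$.

In a non-symmetric wing the two angles $q_jrP_j$ have the same orientation. So $\angle q_+rq_-=2\mu(z)$, which for the tip $(0,y,z)$ means
\[
16c^2=4+\frac{4z-1}{1-z^2},\qquad y^2=c^2(3-4z^2).
\]
Thus $z\in(-\frac12,0.84)$ is an increasing function of $c$. For each $c$ there is exactly one non-symmetric wing up to congruence. It has $\theta=\pm\gamma(c)$, where $\cos\gamma=(\frac12-z)/\sqrt{1-c^2}$.

If two such wings admit $a$, then $\delta(a)$ is the half-turn about the $z$-axis and $y^2=\frac14$. This gives $(4z^2-2z-1)(4z^2-2z-5)=0$, so $z=(1\pm\sqrt5)/4$. The last claim follows.

2.) (Estimates) We use the following values.
\[
\begin{array}{|c|cccccccccc|}\hline
c&0&\frac{\sqrt6-1}4&c_0&\frac{\sqrt3}4&\frac1{\sqrt3}&0.65&0.73&0.77&\frac{\sqrt6+1}4&\frac{\sqrt3}2\\[2pt] \hline
\alpha&54.7&59.7&59.7&59.9&59.9&59.6&59.1&58.7&57.6&57.5\\
\beta&54.7&53.4&53.5&54.0&56.0&57.6&60.0&61.6&66.6&66.8\\
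\gamma&0&40.9&41.6&56.3&90&101.3&111.3&116.3&131.9&132.8\\
2\mu&60&64.9&65.0&67.4&75.5&82.3&94.0&103.2&161.9&180\\ \hline
\end{array}
\]
The derivatives are
\begin{gather*}
\alpha'=\frac{2-4t}{(3+4t-4t^2)\sqrt{2+4t-4t^2}},\qquad
\beta'=\frac{4t-1}{(3+t-2t^2)\sqrt{2+2t-4t^2}},\\
\mu'=\frac c{(1-c^2)\sqrt{3-4c^2}},\qquad
\gamma'=\frac1{\sqrt{3-4z^2}}\Bigl(\frac{16(1-z^2)^2}{2z^2-z+2}-\frac{\frac12-z}{1-c^2}\Bigr).
\end{gather*}
So $|\alpha'|$ grows with $|t-\frac12|$, $|\beta'|$ grows with $|t-\frac14|$, and $\mu'$ grows with $c$. All bounds on these three come from endpoints. In particular $53.1\dg<\beta<66.9\dg$ and $|\beta'|<1.22$ throughout, and $|\beta'|<0.34$ on $[0,1/\sqrt3]$. For $t\ge0$ we have $54.7\dg<\alpha\le60\dg$ and $|\alpha'|<0.48$.

The first term in the bracket of $\gamma'$ is at least 3 for $z\le0$ and at least $\frac92$ for $0\le z\le\frac12$. Hence $\gamma'>1.09$ for $c\le\sqrt3/4$, $\gamma'>2.1$ on $[\sqrt3/4,1/\sqrt3]$, and $\gamma'>0$ throughout.

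3.) (No tip of a pair lies in $\Pi$) By (\ref{ang}), $z=0$ forces $c=\frac{\sqrt6-1}4$, $\frac{\sqrt3}4$ or $\frac{\sqrt6+1}4$. Such a tip has $|\theta|=90\dg-\mu$, so its partner needs $|\theta|=90\dg+\mu$ or $|90\dg-3\mu|$. For the three values of $c$ this means
\[
\{122.4,\ 7.3\},\qquad\{123.7,\ 11.1\},\qquad\{171.0,\ 152.9\}.
\]
The available values are $\{113.1,6.2,75.6,57.6,40.9\}$, $\{113.9,6.0,56.3\}$ and $\{124.1,9.0,131.9\}$, so there is no partner. As tips have $x=0$, Lemma~\ref{proper} applies to every pair.

4.) (Two symmetric wings) If they have the same $t$, the pair is proper exactly when their numbers $p$ are opposite and non-zero. If the signs of $\beta$ are opposite too, $X$ is $E$-invariant and hence regular. Otherwise the condition is $\alpha(t)=\mu(t)$, that is, $(4t^2-2t-1)(4t^2-2t-5)=0$. This gives two classes, $t=(1\pm\sqrt5)/4$. They are not regular, since their tips have different heights.

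If the wings have $t=c$ and $t=-c$, then $c\le c_0$, and the pair is proper because the values of $p^2$ differ. Use the signed angle $\psi=\pm\alpha(-c)$ as parameter. It determines $c$, and $|\psi|<\alpha(0)$. The condition is
\[
\psi\equiv\pm\alpha(c)\pm\beta(c)\pm\beta(-c)\pm2\mu(c)\pmod{360\dg}.
\]
All four terms lie between $53.1\dg$ and $66.9\dg$. So exactly two signs are positive, and the right side has absolute value below $28\dg$. Its derivative in $c$ is less than $2.6$ in absolute value, whereas $|\alpha'(-c)|>4$ for $|\psi|\le28\dg$. The right side is thus a contraction of $[-28\dg,28\dg]$, and each sign pattern has exactly one solution. Up to the congruence $y\mapsto-y$ there are three patterns. This gives three more classes.

5.) (One symmetric wing) These pairs are proper by Lemma~\ref{proper}. They correspond to the solutions of
\[
\gamma(c)\pm\alpha(t)\pm\beta(t)\pm2\mu(c)\equiv0\pmod{360\dg},\qquad t=\pm c .
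\]

Let $t=-c$. Then $31\dg<\alpha+\gamma<97\dg$; for the lower bound note that $\alpha(-c)$ falls, $\gamma$ rises, and both are $31.7\dg$ at $c=(\sqrt5-1)/4$. Also $114\dg<\beta+2\mu<132\dg$ and $|\beta-2\mu|<11\dg$. So only $\gamma-\alpha\pm(\beta-2\mu)=0$ is possible. Both left sides change sign on $[0,c_0]$ and have derivative greater than $1.09+0.47-1.22>0$. This gives two solutions.

Let $t=c$, with equal signs at $\alpha$ and $\beta$. We have $|(\alpha+\beta)'|<0.82<\gamma'$ for $c\le1/\sqrt3$, and $|(\alpha+\beta)'|<1.22<2\mu'$ beyond. Hence $\gamma+2\mu+\alpha+\beta$ and $\gamma+2\mu-\alpha-\beta$ increase. By the table each passes exactly one multiple of $360\dg$. The table also gives $|\gamma-2\mu|<107\dg<\alpha+\beta$, which excludes the other sign of $2\mu$. This gives two solutions.

Let $t=c$, with opposite signs at $\alpha$ and $\beta$. As $|\alpha-\beta|<13\dg$, the equation must be $g_\pm:=\gamma-2\mu\pm(\alpha-\beta)=0$. Both $g_+$ and $g_-$ behave as follows.
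\begin{itemize}
\item On $[0,\sqrt3/4]$ they are negative. Here $|\alpha-\beta|<7\dg$, and neighbouring columns of the table give $2\mu-\gamma>8\dg$.
\item On $[\sqrt3/4,1/\sqrt3]$ they increase, since $g_\pm'>2.1-1.35-0.05-0.34$.
\item On $[1/\sqrt3,0.77]$ they are positive. Here $|\alpha-\beta|<4\dg$, and neighbouring columns give $\gamma-2\mu>7\dg$.
\item On $[0.77,\sqrt3/2]$ they decrease to a negative value. Here $|\alpha'|+|\beta'|<1.5$. Split the interval at $c=z=(1+\sqrt5)/4$ and bound each term of $\gamma'$ by its endpoint values. On the left $\gamma'<3.1$ and $2\mu'>4.7$. On the right $\gamma'<5.1$ and $2\mu'>7.5$.
\end{itemize}
So each has exactly two zeros, and the total is $2+2+4=8$.
\end{proof}

\begin{lemma}\label{opp}
Let $Q_+,Q_-$ lie on opposite sides of $\Pi$. There are exactly seven proper pairs of non-congruent wings. At most four proper pairs admit $a$ as a half-turn, and exactly one admits $a$ as $-1$.
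\end{lemma}

\begin{proof}
1.) (The wings) Let $Q_\pm=\pm\frac12(\sqrt w,0,1)$, so that $4c^2=1+w$. A tip $(x,y,z)$ satisfies $x\sqrt w+z=0$. Use complex coordinates in $\Pi$ with $r=0$ and $P_\pm=(n\pm i)/2$, where $n=\sqrt{3-4z^2}$. By (\ref{ang}),
\[
q_\pm=\frac{(n\pm i)\,p_\pm(p_\pm\pm i)}{2(1-z^2)},\qquad p_\pm^2=\cot^2\beta(\pm z),
\]
where the signs of $p_+,p_-$ are arbitrary. Exchanging $Q_+$ and $Q_-$ exchanges $p_+$ and $p_-$. Put $s=p_+ +p_-$ and $S=s^2$. From $p_+^2-p_-^2=z$ and $p_+^2+p_-^2=1-2z^2$ we get $(p_+-p_-)^2=(2-S)/(1+4S)$. So wings up to congruence are parametrized by $s\in[-\sqrt2,\sqrt2]$. For $S=\frac12$ the tip is the mirror image of a point $Q_j$; such wings occur in no proper pair.

Put $M=(1+4S)n=\sqrt{16S^3+20S^2+16S+3}$. Expanding $w=|q_+-q_-|^2$ and $Y:=\sqrt w\,|y|=|\operatorname{Im}q_+\overline{q_-}|$ gives
\begin{gather}
z^2=\frac{S(2-S)}{1+4S},\qquad w=1+\frac{(2S-1)(6S^2+S+1+2sM)}{4(1+S)^3},\label{w}\\
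Y=\frac{|(1-2S)T|}{8(1+S)^3},\qquad T=n(3+7S-2S^2)-2s(1+2S^2).\notag
\end{gather}
Measure $\theta$ from the $y$-axis. The four congruent copies of a wing have $\theta=\pm\vartheta$ and $180\dg\pm\vartheta$, where $\vartheta\in[0,90\dg]$ is given by
\begin{equation}\label{theta}
\sin\vartheta=2|z|\sqrt f,\qquad \cos\vartheta=\frac{2Y}{\sqrt{w(3-w)}},\qquad f=\frac{1+w}{w(3-w)}\ge1 .
\end{equation}
The angle $m=2\mu(c)$ satisfies $\cos m=(1-w)/(3-w)$ and increases with $w$.

2.) (Three branches) Differentiating (\ref{w}) gives $dw/ds=K/(2(1+S)^4)$ and $|dw/dz|=|K|L$, where
\begin{gather*}
K=2s(20S^2-5S+2)+J/M,\qquad J=184S^4+132S^3+114S^2+S-3,\\
L=\frac{(1+4S)^{3/2}\sqrt{2-S}}{4(1+S)^5\,|1-2S|}.
\end{gather*}
The first summand of $K$ increases with $s$. The second increases with $S$: this is clear where $J\le0$, and elsewhere $SJ'/J>\frac32>SM'/M$. The factor $L$ increases for $S<\frac12$, because there $\frac6{1+4S}+\frac2{1-2S}>6>\frac5{1+S}+\frac1{2(2-S)}$.

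Distinct zeros of $K$ give distinct positive roots of $J^2-4SM^2(20S^2-5S+2)^2$, which equals
\[
8256S^8+29376S^7+43056S^6+31344S^5+9180S^4-864S^3-699S^2-54S+9 .
\]
By {\sc Descartes}' rule there are at most two. In fact $K$ changes sign at $s_1\approx-0.475$ and at $s_2\approx0.2857$. So $w$ increases on branch I, $s\le s_1$; decreases on branch II, $s_1\le s\le s_2$; and increases on branch III, $s\ge s_2$. Non-congruent wings with the same $w$ lie on different branches, and then
\[
w_0:=w(s_2)\approx0.6154\le w\le w(s_1)<1.09 .
\]
Let $\theta_1,\theta_2,\theta_3$ denote $\vartheta$ on the three branches as functions of $w$, except that $\theta_2=-\vartheta$ for $s>0$. Pairs of non-congruent wings correspond to the solutions of
\begin{equation}\label{pair}
|\theta_i\pm\theta_j|\in\{m,\ 180\dg-m\},\qquad i<j .
\end{equation}

3.) (No solution has $w\ge0.9$) Here $m$ and $180\dg-m$ lie between $87\dg$ and $93\dg$. We use $\sin\vartheta\ge2|z|$. For $w\le1$ we have $S\in[0.42,0.73]$ on I and III and $S\in[0.024,0.23]$ on II, so $\theta_1,\theta_3>76\dg$ and $\theta_2>24\dg$. For $w\ge1$ the ranges are $[0.22,0.6]$ and $[0.04,0.23]$, so $\theta_1,\theta_3>65\dg$ and $\theta_2>31\dg$. Thus all sums exceed $96\dg$ and all differences are below $66\dg$.

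4.) (The $\theta_i$ increase on $[w_0,0.9]$) The following table comes from (\ref{w}) and (\ref{theta}). The values of $s$ are listed so that it can be checked by substitution. Blank entries are not needed.
\[
\begin{array}{|l|rrr|rrrr|}\hline
w&s\text{ on I}&s\text{ on II}&s\text{ on III}&\theta_1&\theta_2&\theta_3&m\\ \hline
w_0&-1.2521&0.2857&0.2857&39.8&-46.1&46.1&80.7\\
0.619&-1.2461&0.2413&0.3293&40.6&-39.4&52.5&80.8\\
0.63&-1.2282&0.1956&0.3724&42.7&-32.2&58.4&81.0\\
0.65&-1.1965&0.1457&0.4179&46.3&-24.1&64.2&81.4\\
0.67&-1.1657&0.1085&0.4506&49.6&-18.0&68.2&81.9\\
0.68&&0.0922&0.4646&&-15.3&69.8&82.1\\
0.72&&0.0363&0.5113&&-6.0&74.8&82.9\\
0.73&&0.0238&0.5214&&-3.9&75.8&83.2\\
0.75&-1.0499&0&0.5403&60.6&0&77.6&83.6\\
0.8&-0.9818&-0.0547&0.5819&66.5&8.9&81.4&84.8\\
0.9&-0.8494&-0.1561&0.6502&77.7&24.8&86.5&87.3\\ \hline
\end{array}
\]
For $\theta_1$ and $\theta_3$ it suffices, by (\ref{theta}), that $Y$ decreases as $w$ grows. We have
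\[
\frac{d\log Y}{dS}=\frac{5-4S}{(2S-1)(1+S)}+\frac1T\frac{dT}{dS}.
\]
On III, $S\in[0.08,0.43]$ grows with $w$. The first term is at most $-5$, while $T>3$ and $dT/dS\le7\sqrt3$. So the sum is negative. On I, $S\in[0.72,1.6]$ falls as $w$ grows, and both summands of $T$ increase with $S$. So the sum is positive for $S\le\frac54$. It stays positive for $S\ge\frac54$, where the first term exceeds $-0.42$, $dT/dS\ge(1+10S^2)/\sqrt S>14.8$ and $T<32$.

From now on a prime means $d/dw$. We have
\begin{equation}\label{slope}
\vartheta'=\frac{2\sqrt f}{\cos\vartheta}\bigl(|z|'-|z|g\bigr),\qquad g=\frac{(1-w)(3+w)}{2w(1+w)(3-w)},\qquad m'=\frac1{(3-w)\sqrt{2-w}},
\end{equation}
where $f$ and $g$ are positive and decreasing. On II with $w\le0.75$ we have $|z|'<0$, so
\begin{equation}\label{slope2}
\theta_2'\ge2\sqrt f/(|K|L\cos\vartheta)>0 .
\end{equation}
On II with $w\ge0.75$ we have $S<0.025$, $|K|<2.37$, $L<0.38$ and $|z|g<0.04$. So $\theta_2'>2>m'$ there.

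5.) (Sums) By the table, $\theta_1+\theta_3>m$ throughout, and $\theta_1+\theta_3+m$ passes $180\dg$ exactly once. The sums $\theta_1+\theta_2$ and $\theta_3+\theta_2$ have absolute value below $78\dg<m$ for $w\le0.75$. After that they grow faster than $m$ and end above $180\dg-m$. So each meets $m$ once and $180\dg-m$ once. This gives five solutions of (\ref{pair}).

6.) (Differences) By monotonicity, a difference is bounded between two rows of the table by the entries in these rows. This shows:
\begin{itemize}
\item $|\theta_3-\theta_1|<m$ throughout;
\item $\theta_1-\theta_2$ and $\theta_3-\theta_2$ lie strictly between $0$ and $180\dg-m$;
\item $\theta_1-\theta_2-m$ is positive at $w_0$ and negative for $w\ge0.63$;
\item $\theta_3-\theta_2-m$ is positive for $w\le0.68$ and negative for $w\ge0.72$.
\end{itemize}
It remains to see that the last two functions decrease on the intervals left over. We use (\ref{slope}), (\ref{slope2}) and the monotonicity statements of 2.).

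On $[w_0,0.63]$, branch I has $S\in[1.5,1.57]$, $K>36$ and $L>0.0126$, so $\theta_1'<6.4$. Branch II has $|K|<0.76$ and $L<0.43$, so $\theta_2'>7$.

On $[0.68,0.72]$, branch III has $KL>1.83$, $|z|g>0.083$, $\sqrt f<1.032$ and $\cos\vartheta>0.26$, so $\theta_3'<3.7$. Branch II has $|K|<1.59$, $L<0.362$ and $\sqrt f>1.02$, so $\theta_2'>3.5$. Moreover $m'>0.37$.

This gives two more solutions, seven in all. None has $w=0.75$ or $w=1$, so their tips have $0<|z|<\frac12$. They are proper by Lemma~\ref{proper}.

7.) (Pairs admitting $a$) If $a$ acts as a half-turn, its axis is the $y$-axis, so $x^2+z^2=\frac14$. This says $w=4S(2-S)/(1-2S)^2$. Removing the square root from (\ref{w}) gives
\[
16(1+S)^4w^2-8(1+S)(16S^3+8S^2+13S+3)w+3(1+4S)(16S^2+4S+3)=0,
\]
and substituting for $w$ yields
\[
256S^8-896S^6+128S^5+48S^4+608S^3+88S^2-24S+1=0 .
\]
By {\sc Descartes}' rule there are at most four positive roots. Each determines $w$, and then $s$ by (\ref{w}).

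The element $a$ acts as $-1$ exactly when the wings are opposite and the circle of tips has diameter 1, that is, $w=2$. There is exactly one such $s$. It lies on III and has $1.2<S<2$, because $w(\sqrt{1.2})\approx1.995$ and $w(\sqrt2)>2$. Hence $0<z^2<\frac16$ and $y^2=\frac14-\frac32z^2>0$. As $y,z\ne0$, the only congruence exchanging the tips is $-1$. So the pair is proper by Lemma~\ref{proper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, except for its last line]
Let $U=\Aut X$. If 3 or 5 divides $|U|$, Lemmas~\ref{klein} and \ref{odd} give the first five lines and no other group. Otherwise we may assume $U\le E$. Lemma~\ref{klein} excludes $U=E$ and settles $U=V$.

If $\langle\sigma_1,\sigma_2\rangle\le U$, both wings are symmetric, so $Q_+,Q_-$ lie on the same side of $\Pi$. Lemma~\ref{same} gives five non-regular icosahedra. None has a larger group, since the groups in Lemma~\ref{odd} do not contain $\langle\sigma_1,\sigma_2\rangle$. They are inequivalent because this group has normalizer $E$.

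Let $\langle\sigma,d\rangle\le U$ with $X$ non-regular. The wings are congruent, and by Lemma~\ref{klein} not symmetric. By Lemmas~\ref{same} and \ref{opp} there are at most $2+4$ such icosahedra in which $\delta(a)$ is a half-turn. Lemma~\ref{odd} already supplies six, all with larger groups. There remains the single icosahedron $X_0$ with $\delta(a)=-1$. Its $\delta(d)$ is a half-turn, so it is neither regular nor listed in Lemma~\ref{odd}. Hence $\Aut X_0=\langle\sigma,d\rangle$.

Finally, Lemmas~\ref{same} and \ref{opp} give $8+7=15$ proper pairs with $U\cap E=\langle\sigma\rangle$. Since {\sc Sylow} 2-subgroups of $A$ are abelian, this condition says that $\langle\sigma\rangle$ is a {\sc Sylow} subgroup of $U$. Then all involutions of $U$ are conjugate in $U$, so the 15 icosahedra are inequivalent. By Lemma~\ref{odd}, three have group $D_{10}$ and two have group $D_6$. The other ten have group $\langle\sigma\rangle$.
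\end{proof}

\section{An infinite family of icosahedra}\label{flex}

We use the {\sc Borsuk--Ulam} theorem \cite{Bor}: a continuous odd map from a sphere about the origin of $\R^{n+1}$ to $\R^n$ has a zero.

\begin{proposition}
There are infinitely many inequivalent icosahedra with group $\langle d\rangle$.
\end{proposition}

\begin{proof}
In $X_0$ the element $d$ acts as the half-turn about the $z$-axis. Let $\mathcal C$ be the vector space of all placements of the vertices on which $d$ acts by this half-turn, whose heights sum to zero, and for which the $y$-coordinates of $Q_{++}$ and $Q_{-+}$ sum to zero. It has dimension $18-2=16$ and contains $X_0$. The squared edge lengths minus 1 define a map $F:\mathcal C\to\R^{15}$, with one coordinate for each $d$-orbit of edges.

Relabelling by $\sigma$ and reflecting in $\Pi$ is an involution of $\mathcal C$. Its eigenspaces $\mathcal C^+$ and $\mathcal C^-$ have dimensions 9 and 7. Of the 15 edge orbits, $\sigma$ fixes three and exchanges the others in pairs. So $F$ splits into $F^+$ with values in $\R^9$ and $F^-$ with values in $\R^6$, and
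\[
F^\pm(\xi,-\eta)=\pm F^\pm(\xi,\eta)\qquad(\xi\in\mathcal C^+,\ \eta\in\mathcal C^-).
\]

We claim that $\partial F^+/\partial\xi$ is invertible at $X_0$. A point of $\mathcal C^+$ is given by $Q_+=-Q_-=(u,0,h)$, a tip $R$, and $P_+,P_-\in\Pi$. The four equations $4h^2=4|R|^2=|Q_+\pm R|^2=1$ have independent differentials. They fix $Q_+$ and confine $R$ to a circle, on which $z$ is a local coordinate since $y\ne0$. Four further equations determine each $P_j$ as an intersection of two circles, which is transversal since $0<\beta(\pm z)<90\dg$.

The ninth equation says that the oriented angle $\Lambda_0(z)=\angle q_-rq_+$ equals $\Lambda(z)=2\mu(z)\pm\beta(z)\pm\beta(-z)$, with the signs of our wing. The law of cosines for $|q_+q_-|^2$ gives the constant 2 when used with $\Lambda_0$, and the function $w$ of (\ref{w}) when used with $\Lambda$. Since $|dw/dz|=|K|L\ne0$, the zero of $\Lambda-\Lambda_0$ is simple. This proves the claim.

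By the implicit function theorem, $F^+=0$ has a unique local solution $\xi=\xi(\eta)$. By uniqueness it is even in $\eta$. Hence $\eta\mapsto F^-(\xi(\eta),\eta)$ is an odd map from a neighbourhood of $0$ in $\R^7$ to $\R^6$. It has a zero on every small sphere, and these zeros are icosahedra because they are close to $X_0$.

An isometry between two of them that respects the labels preserves the origin, the $z$-axis and the $x$-component direction of $Q_{++}+Q_{-+}$ up to sign. It is therefore one of finitely many diagonal matrices. So we obtain infinitely many equivalence classes. By Section~\ref{pairs}, only finitely many have a group larger than $\langle d\rangle$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{The case not covered}

Only the group $\langle a\rangle$ is missing from Theorem~\ref{main}. We can determine its action on 3-space.

\begin{remark}
If $\Aut X=\langle a\rangle$, then $\delta(a)$ is a half-turn.
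\end{remark}

\begin{proof}
Otherwise $\delta(a)=-1$ by Lemma~\ref{inv}. Then all $R_{ki}$ have norm $\frac12$ and all $Q_{ij}$ have norm $\sqrt3/2$. So $P_{++}$ and $P_{-+}$ are both orthogonal to $R_{++}-R_{+-}$ and to $Q_{++}-Q_{-+}$. If they were multiples of one unit vector $e$, the two factors would be the roots of $\lambda^2-2(e\cdot R_{++})\lambda-\frac34$. These differ by at least $\sqrt3$, not by 1. So they span a plane, and the reflection in this plane realizes $\sigma$, a contradiction.
\end{proof}

A half-turn does not cut the icosahedron into one-parameter pieces, and we have found no substitute for wings. That it yields exactly five icosahedra with group $\langle a\rangle$ still rests on the computation in \cite{BNPRS}, which leads to a number field of degree 172.

\end{document}
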